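\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defini}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\GL}{{\rm GL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fk}{\mathfrak{k}}
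\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title[Bi-algebraic vector bundles]{Bi-algebraic vector bundles and the hyperbolic Ax-Lindemann theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vector bundles on a compact irreducible Shimura variety of dimension at least two which admit an algebraic factor of automorphy all come from classical automorphic bundles. The same holds for lattices with property (T), and the statement is false in dimension one. We deduce an Ax-Lindemann theorem for the sections of these bundles, and the algebraic independence of solutions of linear difference equations attached to incommensurable lattices.
\end{abstract}

\maketitle

\section{Introduction.}

A Shimura variety and its universal covering both carry algebraic structures, and the map between them is transcendental. The theorem of Ullmo and Yafaev \cite{UY} belongs to a programme whose guiding principle is that objects algebraic on both sides come from group theory. For subvarieties this principle is now well understood. The bi-algebraic ones are weakly special \cite{UY0}, the Ax-Lindemann theorem holds without a compactness assumption \cite{PT,KUY}, and it has been strengthened to Ax-Schanuel theorems for Shimura varieties \cite{MPT}, for variations of Hodge structure \cite{BT} and for flat connections \cite{BCFN}. In all these results the functional equations are assumed from the outset to be governed by an algebraic group. In this paper we establish the principle for vector bundles, where the algebraic group has to be constructed.

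Let us fix the notations. Let $X=X_1\times\cdots\times X_t$ be a bounded symmetric domain of dimension $n$, written as a product of irreducible ones. Let $X\subset\CC^n\subset Z$ be its Harish-Chandra realisation inside its compact dual $Z$. Let $G$ be the neutral component of the automorphism group of $X$ and $\Gamma\subset G$ a lattice. We consider the condition

\medskip
\noindent $(*)$ {\it $n\ge2$, the lattice $\Gamma$ is irreducible, and $\Gamma$ is cocompact or has Kazhdan's property} (T).
\medskip

Property (T) holds when no $X_i$ is a ball. Hence $(*)$ covers, for example, the Siegel modular groups of degree at least two.

Let $K=\CC(Z)$. A meromorphic function on $X$ is called \emph{algebraic} if it is algebraic over $K$. These functions form a field $\cN$. An \emph{algebraic factor of automorphy} is a family of matrices $J(\gamma,\cdot)\in\GL_r(\cN)$, indexed by $\gamma\in\Gamma$, such that
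$$
J(\gamma\delta,x)=J(\gamma,\delta x)\,J(\delta,x).
$$
No bound is imposed on the degrees of these matrices as $\gamma$ varies. When they are holomorphic and $\Gamma$ is torsion free, they define a vector bundle on $S=\Gamma\backslash X$, which we call \emph{bi-algebraic}.

Let $j_i(\gamma,x)$ be the Jacobian determinant of $\gamma$ on $X_i$. For $k\in\QQ^t$ we write $j(\gamma,x)^k=\prod_i j_i(\gamma,x)^{k_i}$, for some choice of holomorphic branches. A factor of automorphy is \emph{classical} of weight $k$ if it has the form $j(\gamma,x)^k\rho(\gamma)$ with constant matrices $\rho(\gamma)$. Our main result is the following.

\begin{teo}\label{main}
Assume $(*)$. Let $J$ be an algebraic factor of automorphy of rank $r$. There exist classical factors of automorphy $J_1,\dots,J_s$ and a matrix $A$ over $\cN$, with $r$ columns and of rank $r$, such that for all $\gamma\in\Gamma$
$$
A(\gamma x)\,J(\gamma,x)=(J_1\oplus\cdots\oplus J_s)(\gamma,x)\,A(x).
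$$
If $J$ is holomorphic, then $A$ is holomorphic and has rank $r$ at every point of $X$.
\end{teo}

Thus every bi-algebraic bundle is an algebraic subbundle of a sum of classical ones and, by duality, a quotient of such a sum.

We say that a meromorphic function $f$ on $X$ is \emph{$\Gamma$-finite} if its translates $f(\gamma x)$ span a finite dimensional vector space over $\cN$. Equivalently, $f$ is a component of a solution of a linear system of $\Gamma$-difference equations with algebraic coefficients.

\begin{cor}\label{functions}
Assume $(*)$. A meromorphic function on $X$ is $\Gamma$-finite if and only if it is an $\cN$-linear combination of components of meromorphic automorphic forms with classical factors. Such a function and all its partial derivatives generate a field of finite transcendence degree.
\end{cor}

In particular these difference equations have no solution resembling Euler's Gamma function, which by H\"older's theorem satisfies no algebraic differential equation.

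Suppose now that $\Gamma$ is torsion free and let $\pi\colon X\to S$ be the uniformising map. An irreducible algebraic subvariety $Y$ of $X$ is an irreducible analytic component of the intersection of $X$ with a subvariety of $Z$. By \cite{UY,KUY}, and by \cite{Mok} for non-arithmetic lattices, the Zariski closure of $\pi(Y)$ is $\pi(X_Y)$ for a totally geodesic complex submanifold $X_Y\supset Y$.

Let $J$ be a holomorphic algebraic factor of automorphy and $F$ a meromorphic map from $X$ to $\CC^r$ with $F(\gamma x)=J(\gamma,x)F(x)$. For an irreducible, locally closed analytic subset $U\subset X$ not contained in the polar set of $F$, we let $\tau(U)$ be the dimension of the Zariski closure of
$$
\{(x,\pi(x),F(x)),\ x\in U\}\subset\CC^n\times S\times\CC^r .
$$

\begin{teo}\label{AL}
Assume $(*)$.

(a) Let $Y$ be an irreducible algebraic subvariety of $X$ not contained in the polar set of $F$. Then $\tau(Y)-\dim Y=\tau(X_Y)-\dim X_Y$.

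(b) If $X$ has rank at least two, then $\tau(U)-\dim U\ge\tau(X)-\dim X$ for every $U$ such that $\pi(U)$ is Zariski dense in $S$.
\end{teo}

The next statement is a hyperbolic analogue of the theorems on pairs of shift, $q$-difference or Mahler equations proved in \cite{AB,SS,ADHW}.

\begin{teo}\label{indep}
Let $\Gamma_1,\Gamma_2\subset G$ be lattices satisfying $(*)$ such that $\Gamma_1\cap\Gamma_2$ is not a lattice. Let $f_1,\dots,f_p$ be $\Gamma_1$-finite and $g_1,\dots,g_q$ be $\Gamma_2$-finite. If each of the two families is algebraically independent over $K$, so is their union. In particular, a function which is both $\Gamma_1$-finite and $\Gamma_2$-finite is algebraic.
\end{teo}

Theorem \ref{main} is proved in three steps. A factor of automorphy attaches a basis of a fixed vector space to each vertex of a Cayley graph of $\Gamma$. Given a prime divisor $D$ of $Z$, the change of basis along an edge is singular along $D$ only if the edge is close to the stabiliser of $D$. The first step, in section \ref{geometry}, is geometric: this stabiliser does not separate the graph at large scale. All the bases far from it therefore define the same integral structure and the same action of inertia at $D$.

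In section \ref{descent} we show that these actions of inertia fit together into a Galois descent datum, up to a finite central group. The remaining obstruction is a Brauer class, which vanishes because its ramification divisor is $\Gamma$-invariant. In section \ref{end} the integral structures give finite dimensional spaces of global sections, on which $\Gamma$ acts through classical factors. The applications are derived in section \ref{restriction}, using a lemma of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}.

Scalar factors of automorphy were studied up to holomorphic equivalence by Gunning \cite{Gu} and Christian \cite{Ch}. Rovinsky \cite{Ro} studied rational cocycles of the whole projective linear group. For commutative groups of difference operators in one variable, rigidity theorems for rational cocycles are due to Sch\"afke and Singer \cite{SS}; see also \cite{dSG}. The action of a group on the set of prime divisors is used by Cantat and Cornulier \cite{CC} to regularise birational actions, and divisor-valued cohomology of arithmetic groups is studied in \cite{DGL}. The idea of untwisting a cocycle by means of relative ends appears in symbolic dynamics, see \cite{Ji}.

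Our results are purely functional and do not address the arithmetic transcendence questions of the subject. Theorem \ref{AL}(a) takes the usual Ax-Lindemann theorem as an input. In the proof of theorem \ref{main}, condition $(*)$ is only needed for proposition \ref{ends}. We have not proved that proposition for non-cocompact lattices when $X$ has a ball factor, for instance for Hilbert modular groups. The assumption $n\ge2$ cannot be removed (section \ref{dimone}).

\section{Stabilisers of divisors and the word metric.}\label{geometry}

We assume $(*)$ until the end of section \ref{end}. The complex group $G_\CC$ acts transitively on $Z$, and by Borel's density theorem every subgroup of finite index of $\Gamma$ is Zariski dense in $G_\CC$. The orbits of such a subgroup in $Z$ are thus Zariski dense, and its orbits in the set of prime divisors are infinite.

We fix a finite symmetric generating set $\Sigma$ of $\Gamma$. The Cayley graph has an edge between $\gamma$ and $\gamma s$ for $s\in\Sigma$, and its distance is left invariant. We write $N_R(\Lambda)$ for the set of elements at distance at most $R$ from a subset $\Lambda$. This section is devoted to the following statement.

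\begin{prop}\label{ends}
Let $\Lambda\subset\Gamma$ be a subgroup which is not Zariski dense in $G_\CC$. For every $R$ there exists $R'$ such that any two elements outside $N_{R'}(\Lambda)$ are joined by a path outside $N_R(\Lambda)$.
\end{prop}

The statement does not change if $\Lambda$ is replaced by a subgroup of finite index.

\subsection{The cocompact case.}

\begin{lem}\label{codim}
Suppose that $\Gamma$ is cocompact. A subgroup of finite index of $\Lambda$ preserves a complete totally geodesic submanifold $M\subset X$ of real codimension at least two.
\end{lem}

\begin{proof}
We first check that the Zariski closure of $\Lambda$ is reductive. If $X$ has rank at least two, then by Margulis's arithmeticity theorem \cite{Ma} and Godement's criterion, $\Gamma$ comes from a $\QQ$-anisotropic semisimple group $\mathbf G$. The Zariski closure of a subgroup of $\mathbf G(\QQ)$ has a unipotent radical defined over $\QQ$, which is trivial since $\mathbf G(\QQ)$ has no non-trivial unipotent element. The image of this closure in $G_\CC$ is therefore reductive.

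If $X$ has rank one, a non-reductive real algebraic subgroup of $G$ fixes a point at infinity. The stabiliser of such a point in the cocompact lattice $\Gamma$ is virtually cyclic and consists of semisimple elements, so its subgroups have reductive closure as well.

Let $H$ be the neutral component of the group of real points of the Zariski closure of $\Lambda$, and $\Fh\neq\Fg$ its Lie algebra. We may assume that $\Lambda\subset H$. By Mostow's theorem \cite{Mos}, $\Fh$ is stable under a Cartan involution. Let $\Fg=\Fk\oplus\Fp$ be the corresponding decomposition and $x_0\in X$ the corresponding point. The orbit $M=Hx_0$ is totally geodesic with tangent space $\Fm=\Fh\cap\Fp$. As $\Fp$ generates $\Fg$, we have $\Fm\ne\Fp$.

Suppose that $\Fm$ is a hyperplane, with normal vector $\nu$. For $a,b\in\Fm$, the operator ${\rm ad}[a,b]$ is skew-symmetric on $\Fp$ and preserves $\Fm$, so it kills $\nu$. Let $I$ be the complex structure of $\Fp$, let $\Fp_1$ be the span of $\nu$ and $I\nu$, and let $\Fp_2\subset\Fm$ be its orthogonal. For $a\in\Fp_2$ we get
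$$
\langle[[a,Ia],\nu],I\nu\rangle=0 .
$$
This is a holomorphic bisectional curvature. By the Bianchi identity it equals $\pm(|[a,\nu]|^2+|[a,I\nu]|^2)$. Hence $[\Fp_1,\Fp_2]=0$, and $\Fg$ is the direct sum of the ideals $\Fg_i=\Fp_i+[\Fp_i,\Fp_i]$.

Here $\Fg_1\simeq\mathfrak{sl}_2(\RR)$, while $\Fg_2$ is contained in $\Fh$ and is non-zero because $n\ge2$. The projection of $\Fh$ to $\Fg_1$ is a proper subalgebra, hence solvable. As $\Gamma$ is irreducible, it projects injectively to the corresponding factor of $G$. So $\Lambda$ is solvable, which contradicts $\Fg_2\subset\Fh$.
\end{proof}

We can now prove proposition \ref{ends} for cocompact $\Gamma$. We may assume that $\Lambda$ preserves $M$. Fix $x_0\in M$ and for $c>0$ put
$$
O_c=\{x\in X,\ d(x,\Lambda x_0)>c\}.
$$
The exponential map identifies the normal bundle of $M$ with $X$. As $M$ has codimension at least two, the subset $\{d(\cdot,M)>c\}$ of $O_c$ is connected. Along a geodesic ray leaving $M$ orthogonally, the distance to any given point of $M$ is convex with non-negative initial derivative, hence non-decreasing. Following such a ray, we join any point of $O_c$ to $\{d(\cdot,M)>c\}$ inside $O_c$. So $O_c$ is connected.

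The map $\gamma\mapsto\gamma x_0$ is a quasi-isometry (\cite{BH}, I.8.19). There is thus a constant $c_0$ such that any path in $X$ from $\gamma x_0$ to $\gamma'x_0$ gives a path in the Cayley graph from $\gamma$ to $\gamma'$ whose image stays within $c_0$ of it. It remains to choose $c$ such that $N_R(\Lambda)x_0$ does not meet $O_{c-c_0}$, and then $R'$ such that $\gamma x_0\in O_c$ for $\gamma\notin N_{R'}(\Lambda)$.

\subsection{Lattices with property (T).}

The edges meeting $N_R(\Lambda)$ form finitely many $\Lambda$-orbits, and so do the connected components of $\Gamma\smallsetminus N_R(\Lambda)$. As $\Lambda$ has infinite index, one of these components, say $\cC$, is not contained in any $N_{R'}(\Lambda)$. Let $\Lambda'$ be its stabiliser in $\Lambda$. An element of $\Lambda$ carrying an edge leaving $\cC$ to another such edge belongs to $\Lambda'$. Therefore $B=\Lambda'\backslash\cC$ is an infinite subset of $\Lambda'\backslash\Gamma$ with finite boundary.

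The map $\gamma\mapsto 1_{B\gamma}-1_B$ is then a cocycle with values in $\ell^2(\Lambda'\backslash\Gamma)$. By property (T) it is a coboundary, so $1_B$ differs from a constant by a square summable function. As $B$ is infinite, its complement is finite. Hence $\Gamma\smallsetminus\cC\subset N_{R'}(\Lambda)$ for some $R'$, which proves proposition \ref{ends}.

\section{The setup.}\label{setup}

\subsection{Difference modules.}

The group $\Gamma$ acts on $\cN$ by $(\gamma a)(x)=a(\gamma^{-1}x)$. A \emph{difference module} is a finite dimensional $\cN$-vector space $E$ with a semilinear action of $\Gamma$. For $k\in\QQ^t$ we put $j_k(\gamma)=j(\gamma^{-1},\cdot)^k$. This is a well defined element of $\cN^\times/\CC^\times$, and $j_k(\gamma\delta)=j_k(\gamma)\cdot\gamma j_k(\delta)$.

\begin{defini}
A subspace of weight $k$ is a finite dimensional $\CC$-vector subspace $W\subset E$ such that $\gamma W=j_k(\gamma)W$ for all $\gamma\in\Gamma$.
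\end{defini}

We will prove theorem \ref{main} in the following form.

\begin{teo}\label{modules}
Every difference module is spanned over $\cN$ by finitely many subspaces of rational weights.
\end{teo}

Let us explain why this implies theorem \ref{main}. Let $E=\cN^r$ be the space of row vectors, with the action $(\gamma^{-1}a)(x)=a(\gamma x)J(\gamma,x)$. If the rows of a matrix $A_W$ form a $\CC$-basis of a subspace $W$ of weight $k$, then
$$
A_W(\gamma x)J(\gamma,x)=j(\gamma,x)^k\rho(\gamma)A_W(x)
$$
with constant invertible matrices $\rho(\gamma)$. Since the rows are linearly independent over $\CC$, the family $j^k\rho$ is a factor of automorphy. We obtain $A$ by stacking finitely many matrices $A_W$. If $J$ is holomorphic, the set of points where $A$ fails to be holomorphic of rank $r$ is $\Gamma$-invariant and contained in an algebraic hypersurface. It is therefore empty.

Applying theorem \ref{modules} to the $\cN$-span of the translates of a $\Gamma$-finite function gives the non-trivial implication in the first assertion of corollary \ref{functions}.

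\subsection{Bases far from a divisor.}

We fix a non-zero difference module $E$ and a basis $e$ of $E$. Let $\ol K\supset\cN$ be an algebraic closure of $K$ and $\ol E=E\otimes_\cN\ol K$. Let $\wt\Gamma$ be the group of automorphisms of $\ol K$ which extend the action of an element of $\Gamma$ on $\cN$. It is an extension of $\Gamma$ by $\Gal(\ol K/\cN)$, and it acts semilinearly on $\ol E$.

The letter $D$ will always denote a prime divisor of $Z$. A \emph{place over $D$} is a valuation $w\colon\ol K^\times\to\QQ$ extending $\ord_D$. An \emph{inertia element at $D$} is an element of the inertia group in $\Gal(\ol K/K)$ of a place over $D$.

For $s\in\Sigma$, let $M_s\in\GL_r(\cN)$ be the matrix of the basis $se$ in the basis $e$. Then $\gamma(M_s)$ is the matrix of $\gamma se$ in $\gamma e$. We choose a hypersurface $\Delta\subset Z$ with the following property. If $D\not\subset\Delta$, the entries of all the $M_s^{\pm1}$ are integral at all places over $D$ and fixed by all inertia elements at $D$. The same is then true of $\gamma(M_s)^{\pm1}$ when $D\not\subset\gamma\Delta$. We put
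$$
\cB(D)=\{\gamma\in\Gamma,\ D\subset\gamma\Delta\}.
$$

\begin{lem}\label{uniform}
There exists $R$ such that, for every $D$, any two elements outside $N_R(\cB(D))$ are joined by a path outside $\cB(D)$.
\end{lem}

\begin{proof}
We have $\cB(\delta D)=\delta\cB(D)$, and $\cB(D)$ is empty unless $D$ is a translate of a component of $\Delta$. It is enough to treat these finitely many components. For such a $D$, the set $\cB(D)$ contains the stabiliser $\Lambda$ of $D$ and is a finite union of cosets $\Lambda\gamma$. As $\Lambda$ is not Zariski dense, proposition \ref{ends} applies.
\end{proof}

We say that $\gamma$ is \emph{far from $D$} if $\gamma\notin N_R(\cB(D))$. This means that $D\not\subset\gamma\Delta_R$, where $\Delta_R$ is the union of the translates of $\Delta$ by the elements of length at most $R$. The elements far from $D$ are thus the points of $\Gamma$ in a non-empty Zariski open subset of $G_\CC$. In particular, given finitely many divisors, some element is far from all of them.

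We fix $\gamma_1$ far from all the components of $\Delta_R$. For every $D$, at least one of the two elements $1$ and $\gamma_1$ is then far from $D$.

For $\sigma\in\Gal(\ol K/K)$ and $\gamma\in\Gamma$, let $\sigma_\gamma$ be the $\sigma$-semilinear automorphism of $\ol E$ which fixes the basis $\gamma e$. For a place $w$ and $v\in\ol E$, let $w_\gamma(v)$ be the minimum of the valuations of the coordinates of $v$ in $\gamma e$. Let $\cI$ be the abstract subgroup of $\Gal(\ol K/K)$ generated by all inertia elements. It is normalised by $\wt\Gamma$. It is dense in $\Gal(\ol K/K)$ by purity of the branch locus, because $Z$ is smooth and simply connected.

\begin{prop}\label{canonical}
(a) If $\sigma$ is an inertia element at $D$ and $w$ is a place over $D$, then $\hat\sigma:=\sigma_\gamma$ and $\nu_w:=w_\gamma$ do not depend on the choice of $\gamma$ far from $D$.

(b) The map $\sigma\mapsto\hat\sigma$ extends to a semilinear action of $\cI$ on $\ol E$.

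(c) For $\sigma\in\cI$, $\delta\in\wt\Gamma$ and $v\in\ol E$ we have
$$
\delta\hat\sigma\delta^{-1}=\widehat{\delta\sigma\delta^{-1}},\qquad
\nu_{\delta w}(\delta v)=\nu_w(v),\qquad
\nu_{\sigma w}(\hat\sigma v)=\nu_w(v).
$$
\end{prop}

\begin{proof}
If $\gamma\notin\cB(D)$ and $s\in\Sigma$, then $\sigma_\gamma=\sigma_{\gamma s}$ and $w_\gamma=w_{\gamma s}$ by the choice of $\Delta$. So (a) follows from lemma \ref{uniform}.

For fixed $\gamma$, the map $\sigma\mapsto\sigma_\gamma$ is a homomorphism. By (a), for each $\sigma\in\cI$ the map $\gamma\mapsto\sigma_\gamma$ is therefore constant on a non-empty Zariski open subset of $\Gamma$. We define $\hat\sigma$ to be this constant value. Finitely many such subsets always meet, so this is well defined and multiplicative.

Part (c) follows by taking $\gamma$ sufficiently general in the identities $\delta\sigma_\gamma\delta^{-1}=(\delta\sigma\delta^{-1})_{\delta\gamma}$, $(\delta w)_{\delta\gamma}(\delta v)=w_\gamma(v)$ and $(\sigma w)_\gamma(\sigma_\gamma v)=w_\gamma(v)$.
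\end{proof}

\section{Descent to the field of rational functions.}\label{descent}

The action of $\cI$ need not be continuous for the Krull topology, and this is the source of the fractional weights. We first show that the defect is finite and central.

Let $L\subset\ol K$ be a finite Galois extension of $K$ containing the entries of the matrix of $\gamma_1e$ in $e$. The bases $e$ and $\gamma_1e$ span the same $L$-vector space $E_L$. For an inertia element $\sigma$, the map $\hat\sigma$ is $\sigma_1$ or $\sigma_{\gamma_1}$, so $\cI$ preserves $E_L$. Let $\Theta_L$ be the group of restrictions $\hat\sigma|_{E_L}$ for $\sigma\in\cI$. As $\cI$ is dense, there is an exact sequence
$$
1\longrightarrow C_L\longrightarrow\Theta_L\longrightarrow\Gal(L/K)\longrightarrow1,
$$
where $C_L$ consists of $L$-linear maps. We view $C_L$ as a subgroup of $\GL(\ol E)$.

\begin{lem}\label{finite}
The group $\Theta_L$ is finite and $C_L$ is central. For $L$ large enough, $C=C_L$ is independent of $L$ and is normalised by $\wt\Gamma$.
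\end{lem}

\begin{proof}
The images of the inertia elements generate $\Theta_L$ and form a set which is stable under conjugation. They lie in the union of two finite groups, namely the copies of $\Gal(L/K)$ fixing $e$ and $\gamma_1e$ respectively. By Dietzmann's lemma (\cite{Rob}, 14.5.7), a group generated by a finite normal set of elements of finite order is finite. So $\Theta_L$ is finite.

Let $\theta\in\cI$ be trivial on $L$ and let $\sigma$ be an inertia element at $D$. Then $\theta\sigma\theta^{-1}$ is an inertia element at the same divisor, with the same restriction to $L$. The two elements fix the same basis $e$ or $\gamma_1e$, so they have the same image in $\Theta_L$. This shows that $C_L$ is central.

If $L\subset L'$ then $C_{L'}\subset C_L$, so these finite groups are eventually equal to their intersection $C$. A linear automorphism $c$ of $\ol E$ lies in $C$ if and only if, for every finite subset of $\ol E$, some $\hat\theta$ with $\theta\in\cI$ agrees with $c$ on this subset. By proposition \ref{canonical}(c), this condition is invariant under conjugation by $\wt\Gamma$.
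\end{proof}

We fix such an $L$ and put $m=|C|$. The centraliser $\wt\Gamma'$ of $C$ has finite index in $\wt\Gamma$. The space $\ol E$ is the direct sum of the eigenspaces of the finite abelian group $C$, and each of them is stable under $\cI$ and $\wt\Gamma'$.

\begin{prop}\label{form}
Let $\ol E_\chi$ be a non-zero eigenspace of $C$. It has a $K$-form $E_K$ with the following properties.

(a) For $v\in E_K$ and $\sigma\in\cI$, we have $\hat\sigma v=\zeta v$ for a root of unity $\zeta$.

(b) For $\gamma\in\wt\Gamma'$, there exists $\lambda_\gamma\in\ol K^\times$ such that $\gamma E_K=\lambda_\gamma E_K$ and $\lambda_\gamma^m\in K$.
\end{prop}

\begin{proof}
The space $\ol E_\chi$ is defined over $L$, and $C$ acts trivially on $\End(\ol E_\chi)$ and on $\ol E_\chi^{\otimes m}$. So $\Theta_L$ acts on the $L$-forms of these two spaces through $\Gal(L/K)$. By Galois descent, the invariants are $K$-forms
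$$
\cA\subset\End(\ol E_\chi),\qquad T\subset\ol E_\chi^{\otimes m}.
$$
Since the fixed field of $\cI$ is $K$, these are the full sets of $\cI$-invariants. By proposition \ref{canonical}(c) they are stable under $\wt\Gamma'$.

The algebra $\cA$ is central simple over $K$, and $\wt\Gamma'$ acts on it by ring automorphisms extending its action on $K$. The finite set of prime divisors along which $\cA$ is ramified is thus stable under a subgroup of finite index of $\Gamma$. It is therefore empty. By purity, the class of $\cA$ comes from the Brauer group of $Z$, which is zero because $Z$ is a smooth projective rational variety (\cite{CS}, chapters 3 and 6).

Hence $\cA$ is a matrix algebra, and $\cA=\End_K(E_K)$ for a $K$-form $E_K$ of $\ol E_\chi$. Any $\cA$-stable $K$-form is a scalar multiple of $E_K$. For the same reason $T$, which is stable under $\cA^{\otimes m}$, is a scalar multiple of $E_K^{\otimes m}$. After multiplying $E_K$ by an $m$-th root of this scalar, we have $T=E_K^{\otimes m}$.

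For $v\in E_K$ we now have $(\hat\sigma v)^{\otimes m}=v^{\otimes m}$, which gives (a). For $\gamma\in\wt\Gamma'$, the $K$-form $\gamma E_K$ is $\cA$-stable, so it is equal to some $\lambda_\gamma E_K$. The equality $\gamma T=T$ shows that $\lambda_\gamma^m\in K$.
\end{proof}

\section{End of the proof of theorem \ref{main} using divisors.}\label{end}

We keep the notations of proposition \ref{form}. An element $\lambda\in\ol K^\times$ having a power in $K$ has a well defined $\QQ$-divisor $\dv\lambda$ on $Z$, and $\lambda$ is constant if this divisor is zero.

\begin{prop}\label{sections}
There exist $k\in\QQ^t$ and a finite dimensional $\CC$-subspace $W_\chi$, spanning $\ol E_\chi$ over $\ol K$, such that $\gamma W_\chi=j_k(\gamma)W_\chi$ for all $\gamma\in\wt\Gamma'$.
\end{prop}

\begin{proof}
Let $v\in E_K$. By propositions \ref{canonical}(c) and \ref{form}(a), we have $\nu_{\sigma w}(v)=\nu_w(v)$ for $\sigma\in\cI$. This number only depends on the restriction of $w$ to some finite Galois extension of $K$, and $\cI$ is transitive on the places of this extension over a given $D$. We may therefore write it $\nu_D(v)$.

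Let $(u_i)$ be a $K$-basis of $E_K$. The matrices of this family in $e$ and in $\gamma_1e$ have left inverses over $\ol K$. It follows that
\begin{equation}\label{compare}
\nu_D\Big(\sum a_iu_i\Big)-\min_i\ord_D(a_i)\qquad(a_i\in K \text{ not all zero})
\end{equation}
is bounded for each $D$, and is zero for all but finitely many $D$.

For $\gamma\in\wt\Gamma'$, write $\gamma v=\lambda_\gamma v'$. The map $v\mapsto v'$ is a bijection of $E_K$, and proposition \ref{canonical}(c) gives
\begin{equation}\label{shift}
\nu_{\gamma D}(v')=\nu_D(v)-\ord_{\gamma D}(\lambda_\gamma).
\end{equation}
The orbit of $D$ is infinite, so it contains a divisor at which (\ref{compare}) vanishes. By (\ref{shift}), the values of $\nu_D$ on $E_K\smallsetminus\{0\}$ thus form a single class modulo $\ZZ$. This class is zero for almost all $D$. We can then choose a $\QQ$-divisor $\Fd$ such that all the numbers $\nu_D(u_i)+\ord_D\Fd$ are non-negative integers. Let
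$$
W(\Fd)=\{v\in E_K,\ \nu_D(v)+\ord_D\Fd\ge0\text{ for all }D\}.
$$
This $\CC$-vector space contains the $u_i$. It is finite dimensional by (\ref{compare}), because $Z$ is projective.

By (\ref{shift}), the divisor $\gamma\Fd+\dv\lambda_\gamma-\Fd$ has integer coefficients. It is $\QQ$-linearly equivalent to zero, since $G_\CC$ acts trivially on $\Pic(Z)\simeq\ZZ^t$. It is therefore principal. After multiplying $\lambda_\gamma$ by an element of $K^\times$, we have
$$
\dv\lambda_\gamma=\Fd-\gamma\Fd .
$$
Equation (\ref{shift}) now shows that $\gamma W(\Fd)=\lambda_\gamma W(\Fd)$.

Let $\kappa_i$ be the pull-back to $Z$ of the divisor of the coordinate volume form on the compact dual of $X_i$. The classes of the $\kappa_i$ form a basis of $\Pic(Z)\otimes\QQ$, and
$$
\dv j_k(\gamma)=\sum_ik_i(\gamma\kappa_i-\kappa_i).
$$
Choose $k\in\QQ^t$ and a root $b$ of an element of $K^\times$ such that $\dv b=\Fd+\sum k_i\kappa_i$. Then $\lambda_\gamma\gamma(b)/b$ and $j_k(\gamma)$ have the same divisor, so their ratio is constant. The space $W_\chi=bW(\Fd)$ has the required properties.
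\end{proof}

We put
$$
W=\sum_{\delta\in\wt\Gamma/\wt\Gamma'}j_k(\delta)^{-1}\,\delta W_\chi .
$$
By the cocycle relation for $j_k$, each term only depends on the class of $\delta$, and $\gamma W=j_k(\gamma)W$ for all $\gamma\in\wt\Gamma$. The space $W$ is finite dimensional and contains $W_\chi$. As $\chi$ varies, these spaces span $\ol E$ over $\ol K$. Theorem \ref{modules}, and with it theorem \ref{main}, is therefore a consequence of the next lemma.

\begin{lem}
The space $W$ is contained in $E$.
\end{lem}

\begin{proof}
The subgroup $\Gal(\ol K/\cN)$ of $\wt\Gamma$ preserves $W$ and acts on it through a finite quotient $\Gal(\cN'/\cN)$. As the functions $j_k(\gamma)$ belong to $\cN$, the kernel of this action is normal in $\wt\Gamma$. So the field $\cN'$ is stable under $\wt\Gamma$.

Let $\varphi$ be the minimal polynomial over $\cN$ of a primitive element of $\cN'$. Consider the set of $x\in X$ such that $\varphi$ does not split over the field of germs of meromorphic functions at $x$. This set only depends on the extension $\cN'/\cN$, so it is $\Gamma$-invariant. It lies in an algebraic hypersurface, because $\varphi$ divides a separable polynomial with coefficients in $K$. It is therefore empty.

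The germs of roots of $\varphi$ thus form a covering of the simply connected space $X$. Hence $\varphi$ has a root which is meromorphic on $X$, and this root lies in $\cN$. We conclude that $\cN'=\cN$, which proves the lemma.
\end{proof}

\begin{rem}{\rm
If $E$ has dimension one, then $\wt\Gamma'=\wt\Gamma$ and we can take $\Fd=-\sum\nu_D(u_1)D$, so that $W$ is a line. Every scalar algebraic factor of automorphy is thus of the form $\rho(\gamma)j(\gamma,x)^ka(x)/a(\gamma x)$, with $\rho(\gamma)\in\CC^\times$ and $a\in\cN^\times$.}
\end{rem}

\section{Restriction to algebraic subvarieties.}\label{restriction}

\subsection{A flat principal bundle.}\label{datum}

In this subsection we drop the condition $(*)$. We assume that $\Gamma$ is torsion free and embedded as a Zariski dense subgroup in a connected complex linear algebraic group $\cG$. We assume that $\cG$ acts transitively on $Z$, extending the action of $\Gamma$. Let $\cV$ be a $\cG$-equivariant algebraic vector bundle on $Z$ and $F$ a $\Gamma$-invariant meromorphic section of $\cV$ over $X$. For $U\subset X$ as in the introduction, $\tau(U)$ denotes the dimension of the Zariski closure of $(\pi,F)(U)$ in $S\times\cV$.

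Let $P$ be the quotient of $X\times\cG$ by the action $\gamma(x,g)=(\gamma x,g\gamma^{-1})$. It is a principal $\cG$-bundle over $S$ for left multiplication. It carries the form $\Omega=dg\,g^{-1}$ and the maps
$$
\varepsilon[x,g]=gx\in Z,\qquad \Phi[x,g]=(\pi(x),gF(x))\in S\times\cV .
$$
We say that the datum $(\Gamma,\cG,\cV,F)$ is \emph{algebraic} if $P$ has the structure of an algebraic principal bundle for which the connection $\Omega$ is algebraic with regular singularities, $\varepsilon$ is regular and $\Phi$ is rational.

Every datum is algebraic under $(*)$. If $S$ is compact this follows from GAGA. Otherwise $\Gamma$ is arithmetic and $(P,\Omega)$ is algebraic by Deligne \cite{De}. The maps $\varepsilon$ and $\Phi$ are meromorphic sections of associated algebraic bundles over $S$. They are rational by Levi's extension theorem, because the boundary of the Baily-Borel compactification has codimension at least two \cite{BB}.

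\begin{prop}\label{ineq}
Consider an algebraic datum, and suppose that $\pi(U)$ is Zariski dense in $S$. If $\cG$ is perfect, then
$$
\tau(U)-\dim U\ge\tau(X)-\dim X .
$$
If $U$ is an algebraic subvariety of $X$, then equality holds, for any $\cG$.
\end{prop}

\begin{proof}
Let $V\subset P$ be the Zariski closure of $\wt U=\{[x,1],\ x\in U\}$. It is irreducible. Let $V^\circ$ be the open subset of its smooth locus on which $\Omega|_{TV}$ has maximal rank.

We begin with the argument of \cite{BCFN}, theorem 3.6. Locally on $V^\circ$ the coordinate $g$ has constant rank, so the space $\Omega(T_vV)$ is locally constant on the fibres of $g$. It is therefore constant on a non-empty open subset of $\wt U$, which is Zariski dense in $V$. As it depends algebraically on $v$, it is a fixed subspace $\Fh$ of $\Lie\cG$. The Maurer-Cartan equation shows that $\Fh$ is a Lie subalgebra. Since $\Omega$ vanishes on $\wt U$,
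\begin{equation}\label{dimV}
\dim V\ge\dim\Fh+\dim U .
\end{equation}
Let $H\subset\cG$ be the connected analytic subgroup with Lie algebra $\Fh$. On the universal covering of $V^\circ$, the function $g$ takes its values in one coset $Hg_0$. So $H$ contains a conjugate of the image of $\pi_1(V^\circ)$ in $\Gamma$. This image has finite index because $V^\circ\to S$ is dominant. Thus $H$ is Zariski dense in $\cG$, and $\Fh$ contains the derived algebra $\Fg'$ of $\Lie\cG$ (\cite{Bo}, 7.9).

We claim that $\Fh=\Lie\cG$. This is clear if $\cG$ is perfect. Suppose that $U$ is algebraic, with Zariski closure $\ol U\subset Z$. Choose $v\in V^\circ$ such that $y=\varepsilon(v)$ is a smooth point of $\ol U$. The pair $(\varepsilon,g)$ is a local coordinate system on $P$. In these coordinates $V$ is contained, near $v$, in the product of $\ol U$ with a local coset of $H$. By (\ref{dimV}) it is equal to this product near $v$.

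Let $\Fq$ be the Lie algebra of the stabiliser of $y$ in $\cG$. Let $Q$ be the Zariski closure of the analytic subgroup with Lie algebra $\Fh\cap\Fq$. As $V$ is algebraic, the local description of $V$ gives $Qv\subset V$, whence $\Lie Q\subset\Fh$. The algebra $\Fq$ is parabolic, so $\Lie\cG=\Fg'+\Fq$ and $\Fh=\Fg'+\Fh\cap\Fq$. The algebraic group $[\cG,\cG]Q$ thus contains $H$, and it is equal to $\cG$. Its Lie algebra is contained in $\Fh$, which proves the claim.

Let $d$ be the maximal dimension of the orbits $\cG F(x)$. It is attained above a dense Zariski open subset $S^\circ$ of $S$, over which we may assume that $F$ is holomorphic. Above $S^\circ$, the non-empty fibres of $\Phi$ have dimension $\dim\cG-d$. As $V$ dominates $S$, the claim and (\ref{dimV}) give
$$
\tau(U)=\dim\Phi(V)\ge\dim U+d .
$$
The set $\{[x,1],\ x\in X\}$ contains all the points $[x,\gamma]$, so it is Zariski dense in $P$. Hence $\tau(X)=n+d$, and the inequality follows.

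Finally, the closure of $\Phi(P)$ is $\cG$-stable, so all its fibres over $Z$ have dimension $d$. If $U$ is algebraic, this gives $\tau(U)\le\dim U+d$.
\end{proof}

\subsection{Proofs of corollary \ref{functions} and theorem \ref{AL}.}

Let $F_1,\dots,F_s$ be meromorphic automorphic forms with classical factors. Choose $m\ge1$ such that $m$ times each weight is integral. Then $F_i^{\otimes m}$ has a factor $j^{l_i}\rho_i$, where $l_i\in\ZZ^t$ and $\rho_i\colon\Gamma\to\GL(V_i)$ is a representation. The factor $j^{l_i}$ is that of a $G_\CC$-equivariant line bundle $\mathcal L_i$ on $Z$.

Replacing $\Gamma$ by a subgroup of finite index does not change any transcendence degree. We may therefore assume that $\Gamma$ is torsion free and that its Zariski closure $\cG$ in $G_\CC\times\prod\GL(V_i)$ is connected. With $\cV=\bigoplus\mathcal L_i\otimes V_i$ and $F'=(F_i^{\otimes m})_i$, we obtain a datum as in section \ref{datum}. The components of the $F_i$ are roots of components of $F'$.

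Restriction to the dense leaf $\{[x,1]\}$ embeds $\CC(P)$ in the field of meromorphic functions on $X$. The image is stable under the $\partial/\partial x_i$, since these lift through $\varepsilon$ to rational vector fields tangent to the kernel of $\Omega$. It contains $K$ and the components of $F'$. Every $\Gamma$-finite function is algebraic over a differential field of this kind, by the first assertion of corollary \ref{functions}. This proves the second assertion.

Let now $J$ and $F$ be as in theorem \ref{AL}. Let $A$ be given by theorem \ref{main} and write $AF=(F_1,\dots,F_s)$.

A holomorphic algebraic function $a$ remains algebraic over the coordinate functions after restriction to any $U$. Indeed, let $p(x,a(x))=0$ with $p\neq0$. Choose a vector $\xi$ such that some derivative $\partial_\xi^lp$ in the variables $x$ does not vanish identically on $U\times\CC$, and take $l$ minimal. Expanding the equation along the lines $x+\CC\xi$ gives $(\partial_\xi^lp)(x,a(x))=0$ on $U$.

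As $A$ is holomorphic of rank $r$ everywhere, $F$ and $F'$ therefore give the same number $\tau(U)$ for all $U$. If $X$ has rank at least two, all subgroups of finite index of $\Gamma$ have finite abelianisation \cite{Ma}. So $\cG$ is perfect and part (b) follows from proposition \ref{ineq}.

For part (a), let $\Gamma_Y$ be the stabiliser of $X_Y$ in $\Gamma$. It acts on $X_Y$ as a lattice, and the quotient is finite over the Zariski closure of $\pi(Y)$. After passing to a subgroup of finite index, the Zariski closure $\cG_Y$ of $\Gamma_Y$ in $\cG$ is connected. By Borel's density theorem it acts transitively on the compact dual of $X_Y$, which is the Zariski closure of $X_Y$ in $Z$.

Restricting $\cV$ and $F'$ gives a datum for $X_Y$. Its principal bundle is a flat reduction of the pull-back of $P$. Since the connection has regular singularities, this reduction is algebraic \cite{De}, and so is the datum. Proposition \ref{ineq} applied to $Y\subset X_Y$ proves part (a).

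\subsection{Proof of theorem \ref{indep}.}

We apply corollary \ref{functions} and the preceding construction to each $\Gamma_i$. This gives two algebraic data, with uniformising maps $\pi_i\colon X\to S_i$ and sections $F_i'$. Let $L_i$ be the field generated over $K$ by $\pi_i^*\CC(S_i)$ and the components of $F'_i$, and let $d_i$ be its transcendence degree over $K$. The functions $f_1,\dots,f_p$ are algebraic over $L_1$ and $g_1,\dots,g_q$ are algebraic over $L_2$. It suffices to show that $L_1L_2$ has transcendence degree $d_1+d_2$ over $K$.

We recall the standard argument showing that the diagonal of $X\times X$ has dense image in $S_1\times S_2$. By Ratner's theorem \cite{Rat}, the closure of the image of the diagonal subgroup in $(\Gamma_1\times\Gamma_2)\backslash(G\times G)$ is the orbit of a closed connected subgroup $H$ containing the diagonal, in which $\Lambda=H\cap(\Gamma_1\times\Gamma_2)$ is a lattice. The group $H$ is generated by the diagonal and by $1\times N$, for a connected normal subgroup $N$ of $G$.

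We have $N\neq1$, because $\Gamma_1\cap\Gamma_2$ is not a lattice. The first projection of $\Lambda$ is discrete, so $\Gamma_2\cap N$ is a lattice in $N$ (\cite{Rag}, theorem 1.13). As $\Gamma_2$ is irreducible, $N=G$, which gives the density.

The product of the two data is algebraic, and $\tau(X\times X)=2n+d_1+d_2$. Proposition \ref{ineq} applied to the diagonal shows that $L_1L_2$ has transcendence degree $n+d_1+d_2$ over $\CC$, as required.

\section{The case of dimension one.}\label{dimone}

In the disc a geodesic separates, and proposition \ref{ends} fails. So does theorem \ref{main}, as the following variant of the construction of rational period functions (see \cite{CZ}) shows.

Let $\Gamma$ be a torsion free cocompact lattice acting on the unit disc. Fix an oriented simple closed geodesic on $S$, and a point $x_0$ outside its lifts. For a lift $\ell$ with endpoints $\ell^\pm$, put
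$$
\eta_\ell=d\log\frac{x-\ell^+}{x-\ell^-},\qquad
c(\gamma)=\sum_\ell\big([x_0,\gamma x_0]\cdot\ell\big)\,\eta_\ell ,
$$
where the coefficients are intersection numbers. The sum is finite and $c(\gamma\delta)=c(\gamma)+\gamma c(\delta)$. The rule $\gamma v=v+c(\gamma)$ makes $\cN\,dx\oplus\cN v$ a difference module. The corresponding factor of automorphy $J$ is rational, and holomorphic on the disc.

If the conclusion of theorem \ref{main} held, we could write
$$
J(\gamma,x)=A'(\gamma x)\,(J_1\oplus\cdots\oplus J_s)(\gamma,x)\,A(x),
$$
with $A'$ a left inverse of $A$. The number of poles of $J(\gamma,\cdot)$ on the Riemann sphere would then be bounded independently of $\gamma$. But distinct lifts have distinct endpoints. If the axis of $\gamma$ crosses a lift, the number of poles of $c(\gamma^N)$ therefore tends to infinity with $N$. This is a contradiction.

\begin{thebibliography}{99}

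\bibitem{AB} B. Adamczewski, J. Bell, {\it A problem about Mahler functions.} Ann. Sc. Norm. Super. Pisa 17 (2017).

\bibitem{ADHW} B. Adamczewski, T. Dreyfus, C. Hardouin, M. Wibmer, {\it Algebraic independence and linear difference equations.} arXiv:2010.09266.

\bibitem{BB} W. Baily, A. Borel, {\it Compactification of arithmetic quotients of bounded symmetric domains.} Ann. of Math. 84 (1966).

\bibitem{BT} B. Bakker, J. Tsimerman, {\it The Ax-Schanuel conjecture for variations of Hodge structures.} Invent. Math. 217 (2019).

\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, {\it A differential approach to Ax-Schanuel, I.} arXiv:2102.03384.

\bibitem{Bo} A. Borel, {\it Linear algebraic groups.} Second edition, Springer, 1991.

\bibitem{BH} M. Bridson, A. Haefliger, {\it Metric spaces of non-positive curvature.} Springer, 1999.

\bibitem{CC} S. Cantat, Y. de Cornulier, {\it Commensurating actions of birational groups and groups of pseudo-automorphisms.} J. \'Ec. polytech. Math. 6 (2019).

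\bibitem{CZ} Y. Choie, D. Zagier, {\it Rational period functions for ${\rm PSL}(2,\ZZ)$.} Contemp. Math. 143 (1993).

\bibitem{Ch} U. Christian, {\it On certain factors of automorphy for the modular group of degree $n$.} Monatsh. Math. 65 (1961).

\bibitem{CS} J.-L. Colliot-Th\'el\`ene, A. Skorobogatov, {\it The Brauer-Grothendieck group.} Springer, 2021.

\bibitem{DGL} H. Darmon, L. Gehrmann, M. Lipnowski, {\it Rigid meromorphic cocycles for orthogonal groups.} arXiv:2308.14433.

\bibitem{De} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers.} Lecture Notes in Math. 163, Springer, 1970.

\bibitem{dSG} E. de Shalit, J. Guti\'errez, {\it On the structure of certain $\Gamma$-difference modules.} arXiv:2012.12353.

\bibitem{Gu} R. Gunning, {\it The structure of factors of automorphy.} Amer. J. Math. 78 (1956).

\bibitem{Ji} Y. Jiang, {\it Continuous cocycle superrigidity for coinduced actions and relative ends.} arXiv:1711.02251.

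\bibitem{KUY} B. Klingler, E. Ullmo, A. Yafaev, {\it The hyperbolic Ax-Lindemann-Weierstrass conjecture.} Publ. Math. IH\'ES 123 (2016).

\bibitem{Ma} G. Margulis, {\it Discrete subgroups of semisimple Lie groups.} Springer, 1991.

\bibitem{Mok} N. Mok, {\it Zariski closures of images of algebraic subsets under the uniformization map on finite-volume quotients of the complex unit ball.} Compos. Math. 155 (2019).

\bibitem{MPT} N. Mok, J. Pila, J. Tsimerman, {\it Ax-Schanuel for Shimura varieties.} Ann. of Math. 189 (2019).

\bibitem{Mos} G. Mostow, {\it Self-adjoint groups.} Ann. of Math. 62 (1955).

\bibitem{PT} J. Pila, J. Tsimerman, {\it Ax-Lindemann for $\mathcal A_g$.} Ann. of Math. 179 (2014).

\bibitem{Rag} M. S. Raghunathan, {\it Discrete subgroups of Lie groups.} Springer, 1972.

\bibitem{Rat} M. Ratner, {\it Raghunathan's topological conjecture and distributions of unipotent flows.} Duke Math. J. 63 (1991).

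\bibitem{Rob} D. Robinson, {\it A course in the theory of groups.} Second edition, Springer, 1996.

\bibitem{Ro} M. Rovinsky, {\it Semi-linear representations of PGL.} arXiv:math/0306333.

\bibitem{SS} R. Sch\"afke, M. Singer, {\it Consistent systems of linear differential and difference equations.} J. Eur. Math. Soc. 21 (2019).

\bibitem{UY0} E. Ullmo, A. Yafaev, {\it A characterization of special subvarieties.} Mathematika 57 (2011).

\bibitem{UY} E. Ullmo, A. Yafaev, {\it Hyperbolic Ax-Lindemann theorem in the cocompact case.} Duke Math. J. 163 (2014).

\end{thebibliography}

\end{document}
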